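# A short proof of the functional central limit theorem for power variations of locally stable semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Todorov and Tauchen (2011) proved a stable central limit theorem, uniform in the power $p$, for the power variations of a pure-jump Itô semimartingale sampled at two frequencies. We give a short proof that also covers the Brownian case. It writes $|x|^p$ as a mixture of the functions $1-\cos ux$ and controls the cosines by one variation-of-constants identity. The proof gives more than the original theorem: the lower bounds on $p$ disappear, and the condition $\beta>\sqrt2$ in the presence of a drift becomes the sharp condition $\beta>4/3$.

## 1. The result

### 1.1 Statement

We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Call an Itô semimartingale *regular* if its drift coefficient, its diffusion coefficient and $\int(x^2\wedge1)F_t(dx)$ are locally bounded, where $F_t(dx)\,dt$ is the compensator of its jump measure. Let

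$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_{s-}\,dL_s+J_t ,$$

where $\sigma$ is regular and $\sigma_t,\sigma_{t-}$ never vanish. The dependence between $\sigma$ and $L$ is arbitrary. We consider two cases.

**Case 1 (pure jump).** Here $0<\beta<2$ and $J=0$. The process $L$ is an $(\mathcal F_t)$-Lévy process with Lévy measure $A|x|^{-1-\beta}dx+\nu'(dx)$, $A>0$, and $Ee^{ivL_t}=e^{-t\psi(v)}$, where

$$\psi(v)=\Pi|v|^\beta+\int(1-e^{ivx})\,\nu'(dx),\qquad \Pi=2A\int_0^\infty\frac{1-\cos x}{x^{1+\beta}}\,dx .$$

The signed measure $\nu'$ satisfies $\int(|x|^r\wedge1)|\nu'|(dx)<\infty$ for some $r<\beta/2$. Either $b=0$, or $\beta>4/3$ and $b$ is regular.

**Case 2 (Brownian).** Here $\beta=2$, $\Pi=1/2$, $L$ is an $(\mathcal F_t)$-Brownian motion, and $b$ is progressive and locally bounded. The adapted process $J$ is the sum of its jumps. Their compensator is $F_t(dx)\,dt$, with $\int(|x|^r\wedge1)F_t(dx)$ locally bounded for some $r<1$.

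Let $S,S'$ be independent with characteristic function $e^{-|u|^\beta}$. Put $m_p=E|S|^p$ and $c_t=\Pi|\sigma_t|^\beta$. Fix $T>0$. For a mesh $h$, let $\sum_t$ denote summation over the grid $\mathbb T_h=\{0,h,\dots,(\lfloor T/h\rfloor-1)h\}$, and set

$$\xi_t=\xi_t^h=\frac{X_{t+h}-X_t}{h^{1/\beta}},\qquad Z_h(p)=\frac1{\sqrt h}\Big(h\sum_t|\xi_t|^p-m_p\int_0^Tc_s^{p/\beta}\,ds\Big).$$

**Theorem.** *Let $I\subset(0,\beta/2)$ be a compact interval. In both cases, as $h\to0$, the pair $(Z_{2h},Z_h)^\top$ converges stably in law in $C(I,\mathbb R^2)$ to a process $\Psi$. Conditionally on $\mathcal F$, this process is centred Gaussian, with*

$$E[\Psi(p)\Psi(q)^\top\mid\mathcal F]=\frac12\operatorname{Cov}(G_p,G_q)\int_0^Tc_s^{(p+q)/\beta}ds,\qquad G_p=\begin{pmatrix}2^{1/2-p/\beta}|S+S'|^p\\ |S|^p+|S'|^p\end{pmatrix}.\tag{1}$$

### 1.2 Earlier work

For fixed $p$, the Brownian case is treated in [1, 4, 5]. The driftless pure-jump Lévy case is due to Woerner (see [9, Remark 3.5]).

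The functional statement is the main result of Todorov and Tauchen [9, Theorems 3.3 and 3.4]. Let $\beta'<\beta/2$ be the activity of the residual jumps. Their general pure-jump theorem assumes

$$\beta>\sqrt2,\qquad \min I>\frac{2-\beta}{2(\beta-1)}\vee\frac{\beta-1}{2}\vee\frac{\beta\beta'}{2(\beta-\beta')}.$$

It also assumes that the jumps of $\sigma$ have activity at most $\beta$, and that the diffusion coefficient of $\sigma$ is itself an Itô semimartingale. Their Brownian theorem assumes $\min I>\beta'/(2-\beta')$.

Later work removes the drift by differencing the increments but keeps the last two lower bounds on $p$; see [7] and [8, Theorem 2]. For sums of cosines at one fixed frequency, a central limit theorem under $\beta>4/3$ is proved in [10, Theorem 1]. I know of no proof of the main result of [9] simpler than the original one.

### 1.3 What is new

The proof in [9] compares increments path by path, so it has to work around the singularity of $|x|^p$ at zero. It uses a coupling with three auxiliary Lévy processes, an expansion of $\sigma$, small-ball and negative-moment estimates, a balancing of several exponents, and a separate tightness argument. It also imports a moment lemma and the finite-dimensional Brownian theorem from earlier papers.

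The proof below needs none of these steps. We prove the limit theorem for the bounded functions $1-\cos ux$, with estimates dominated by $u^r\wedge1$, and integrate against $u^{-1-p}du$. The power enters only in this last step, which gives uniformity in $p$ at no extra cost. One orthogonality lemma handles both stable convergence and the dependence between $\sigma$ and $L$.

The Theorem contains both parts of Theorems 3.3 and 3.4 of [9], as checked in Section 6. It removes the lower bounds on $p$ and the two extra assumptions on $\sigma$, and it replaces $\sqrt2$ by $4/3$. To my knowledge these improvements are new for the pure-jump theorem.

Several ingredients are borrowed:

- The Fourier formula for absolute moments is classical; see [2].
- Cosine statistics and the threshold $4/3$ appear in [10].
- The use of evenness in the Brownian case follows [1].
- Passing from finite-dimensional limits to integrals is in the spirit of [3].

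No result of these four papers is assumed. Besides textbook probability and stochastic calculus, we use only Jacod's martingale limit theorem, which [9] also uses.

**Theorem A** ([5, Theorem 2.2.15]; see also [6, §IX.7]). *For each mesh $h$ and $t\in\mathbb T_h$, let $\zeta_t$ be an $\mathcal F_{t+h}$-measurable vector in $\mathbb R^d$ with $E_t\zeta_t=0$ and $|\zeta_t|\le K\sqrt h$, where $K$ is a constant. Let $C$ be a continuous adapted matrix-valued process. Suppose that for every $\tau\le T$ and every bounded martingale $N$, in probability as $h\to0$,*

$$\sum_{t\le\tau-h}E_t[\zeta_t\zeta_t^\top]\to C_\tau,\qquad \sum_{t\le\tau-h}E_t[\zeta_t(N_{t+h}-N_t)]\to0 .$$

*Then $\sum_t\zeta_t$ converges stably to a vector that, conditionally on $\mathcal F$, is centred Gaussian with covariance $C_T$.*

## 2. Reduction to bounded coefficients

Increasing $r$ only weakens the hypotheses, so we may assume

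$$\max I<r<\beta/2,\qquad\text{and we put}\quad g(u)=u^r\wedge1 .$$

The letter $K$ denotes constants that do not depend on the mesh, on times, or on the frequencies $u,v$. Conditional expectations that depend on a parameter are taken in jointly measurable versions.

We localize in the usual way (compare [5, §4.4.1]). Let $\tau_n\uparrow\infty$ localize all the locally bounded processes in the hypotheses. Fix $n$ and modify the model as follows.

- Replace $\sigma_t$ by $\operatorname{sign}(\sigma_t)\varphi(\sigma_{t\wedge\tau_n})$, where $\varphi\in C_b^2$ is bounded away from $0$ and equals $|x|$ for $1/n\le|x|\le n$.
- In Case 1, replace $b_t$ by $\varphi_1(b_{t\wedge\tau_n})$, where $\varphi_1\in C_b^2$ is the identity on $[-n,n]$. Delete the jumps of $L$ of modulus greater than $n$.
- In Case 2, replace $b$ by $b1_{(0,\tau_n]}$. Stop $J$ at $\tau_n$ and delete its jumps of modulus greater than $n$.

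With probability tending to $1$ as $n\to\infty$, the path of $(X,c)$ on $[0,T]$ is unchanged. This path determines both the statistics and the conditional law of the limit. It therefore suffices to treat the modified model, for which we keep the same notation.

If $V$ is a $C_b^2$ function of one of the stopped regular processes, Itô's formula shows that $V$ is a martingale plus an adapted $K$-Lipschitz process. The same holds for $V^2$. Hence, for $t\le s$,

$$E_t(V_s-V_t)^2=E_t(V_s^2-V_t^2)-2V_tE_t(V_s-V_t)\le K(s-t).$$

In particular, on $[0,T]$,

$$K^{-1}\le c\le K,\qquad c=\text{bounded martingale}+K\text{-Lipschitz process},\qquad E_t(c_s-c_t)^2\le K(s-t).\tag{2}$$

The drift $b$ is bounded, and in Case 1 it satisfies $E|b_s-b_t|\le K\sqrt{s-t}$.

By Itô's formula again, for every $v>0$ the process

$$M_t=e^{ivX_t}+\int_0^ta_se^{ivX_s}ds,\qquad a_s=c_sv^\beta-ivb_s+\rho_s,\tag{3}$$

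is a local martingale. Here $\rho_s=\int(1-e^{iv\sigma_sx})\nu'(dx)$ in Case 1, and $\rho_s=\int(1-e^{ivx})F_s(dx)$ in Case 2.

Deleting the large jumps has changed $\nu'$ to $-A|x|^{-1-\beta}dx$ on $\{|x|>n\}$. Since $2r<\beta$, the measures $|\nu'|$ and $F_s$ now have bounded absolute moments of orders $r$ and $2r$. The inequalities $|1-e^{iy}|\le2|y|^r$ and $1-\cos y\le2|y|^{2r}$ give

$$|\rho_s|\le Kv^r,\qquad|\operatorname{Re}\rho_s|\le Kv^{2r}.\tag{4}$$

Thus $M$ is a bounded martingale on $[0,T]$.

## 3. The basic identity

Let $0<h\le1$, $u>0$ and $v=uh^{-1/\beta}$. Put $\varepsilon=\sqrt h$ if $b=0$, and $\varepsilon=h^{1-1/\beta}$ otherwise. Then $\sqrt h\le\varepsilon\to0$.

For $t\le s\le t+h\le T$, write $Y_s=v(X_s-X_t)$, so that $Y_{t+h}=u\xi_t$. Freeze $c$ at time $t$ and consider the $\mathcal F_t$-measurable kernel $k_w=e^{-c_tv^\beta(s-w)}$, $t\le w\le s$. Applying the product rule to $k_we^{iY_w}$ and using (3), we get

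$$e^{iY_s}-e^{-c_tv^\beta(s-t)}=D_s+e^{-ivX_t}\int_t^sk_w\,dM_w,\tag{5}$$

where

$$D_s=\int_t^sk_w\big[(c_t-c_w)v^\beta+ivb_w-\rho_w\big]e^{iY_w}\,dw .$$

The kernel damps high frequencies. Indeed $k_w\le e^{-v^\beta(s-w)/K}$, and

$$\int_t^se^{-v^\beta(s-w)/K}dw\le\frac{Kh}{1+u^\beta},\qquad\frac{u^\alpha}{1+u^\beta}\le g(u)\quad\text{for }r\le\alpha\le\beta.\tag{6}$$

We use (6) with $\alpha=r$, with $\alpha=\beta$ and, when a drift is present, with $\alpha=1$.

**Lemma 1.**

**(a)** *We have $E_t|D_s|^2\le K\varepsilon^2$ and $\big|E_te^{iY_s}-e^{-c_tv^\beta(s-t)}\big|\le K\varepsilon$.*

**(b)** *For every integrable $H$,*

$$E\big|E_t[H\sin Y_s]\big|\le E|H-E_tH|+K\varepsilon E|H| .$$

*For every progressive $\eta$ with $E\int_0^T|\eta_w|dw<\infty$,*

$$\sum_t\int_t^{t+h}E\big|E_t[\eta_w\sin Y_w]\big|\,dw\to0\qquad(h\to0).$$

**(c)** *We have $E(1-\cos u\xi_t)\le Kg(u)^2$.*

*Proof.* (a) By Minkowski's inequality, (2), (4) and (6),

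$$(E_t|D_s|^2)^{1/2}\le K\,\frac{\sqrt h\,u^\beta+h^{1-1/\beta}\|b\|_\infty u+h^{1-r/\beta}u^r}{1+u^\beta}\le K\varepsilon .$$

The second bound follows by taking $E_t$ in (5).

(b) The imaginary part of (a) gives $|E_t\sin Y_s|\le K\varepsilon$. Writing $H=(H-E_tH)+E_tH$ proves the inequality.

For almost every $w$, the variable $\eta_w$ is integrable and almost surely equals the left derivative of $\int_0^\cdot\eta$ at $w$. It is then $\mathcal F_{w-}$-measurable, so martingale convergence gives $E|\eta_w-E_t\eta_w|\to0$ as $t\uparrow w$. This quantity is at most $2E|\eta_w|$. The inequality and dominated convergence now give the limit.

(c) We may assume $u\le1$. Then $h|a_w|\le Ku^r$ and $h|\operatorname{Re}a_w|\le Ku^{2r}$. Let $y=\sup_{t\le s\le t+h}E(1-\cos Y_s)$, so that $E|e^{iY_w}-1|\le\sqrt{2y}$. By (3),

$$E(1-\cos Y_s)=\int_t^sE\operatorname{Re}\big[a_w+a_w(e^{iY_w}-1)\big]dw\le Ku^{2r}+Ku^r\sqrt y .$$

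Taking the supremum over $s$ gives $y\le Ku^{2r}$. ∎

The next lemma says that the cosines are asymptotically orthogonal to every bounded martingale.

**Lemma 2.** *Fix a real bounded martingale $N$, a frequency $u>0$ and $\theta\in(0,1]$. With $s=t+\theta h$,*

$$\sqrt h\sum_tE\big|E_t[(N_s-N_t)\cos Y_s]\big|\to0\qquad(h\to0).$$

*Proof.* Let $X^c$ be the continuous martingale part of $X$, and write $d\langle X^c,N\rangle_w=\eta_w\,dw$. In Case 1, $\eta=0$. In Case 2, the Kunita–Watanabe decomposition of $N$ with respect to $L$ shows that $\eta$ exists and $E\int_0^T\eta_w^2dw<\infty$. The covariation $[M,N]$ has continuous part $\int ive^{ivX_w}\eta_w\,dw$ and jumps $\Delta M\,\Delta N$.

Multiply (5) by $N_s-N_t$, apply $E_t$, and take real parts. Since $k_w\le1$ is $\mathcal F_t$-measurable, the quantity in the lemma is at most

$$\sqrt h\sum_tE|D_s(N_s-N_t)|\;+\;v\sqrt h\sum_t\int_t^{t+h}E\big|E_t[\eta_w\sin Y_w]\big|dw\;+\;\sqrt h\,E\sum_{w\le T}|\Delta M_w||\Delta N_w| .$$

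The first term is at most $K\varepsilon\|N_T-N_0\|_2$, by Cauchy–Schwarz and Lemma 1(a).

The second term vanishes in Case 1. In Case 2 we have $v\sqrt h=u$, and it tends to $0$ by Lemma 1(b).

For the third term, note that the increments of $M$ over intervals of length at most $h$ are bounded by $2+h\sup|a|\le K_u$, a constant depending on $u$ but not on $h$. By orthogonality of increments,

$$E\sum_{w\le T}|\Delta M_w|^2\le E|M_T-M_0|^2\le K_u/h .$$

Use Cauchy–Schwarz on the jumps with $|\Delta N|\le h^{1/4}$, and $|\Delta M|\le2$ on the others. The third term is then at most

$$K_u\Big(E\sum_{w\le T}|\Delta N_w|^21_{\{|\Delta N_w|\le h^{1/4}\}}\Big)^{1/2}+2h^{1/4}E\sum_{w\le T}|\Delta N_w|^2 .$$

This tends to $0$ by dominated convergence. ∎

## 4. The limit theorem for cosines

Put $f_u(x)=1-\cos ux$. For a number $c>0$, put $\bar f_u(c)=Ef_u(c^{1/\beta}S)=1-e^{-cu^\beta}$. The analogue of $Z_h$ for $f_u$ is

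$$z_h(u)=\frac1{\sqrt h}\Big(h\sum_tf_u(\xi_t)-\int_0^T\bar f_u(c_s)\,ds\Big).$$

We compare it with the sum of martingale differences

$$U_h(u)=\sqrt h\sum_t\chi_t^h(u),\qquad\chi_t^h(u)=f_u(\xi_t^h)-E_tf_u(\xi_t^h).$$

**Lemma 3.** *The quantity $E|z_h(u)-U_h(u)|$ is at most $Kg(u)$, and for each $u$ it tends to $0$ as $h\to0$.*

*Proof.* Write $z_h(u)-U_h(u)=B+R$, where

$$B=\sqrt h\sum_t\big(E_tf_u(\xi_t)-\bar f_u(c_t)\big),\qquad R=\frac1{\sqrt h}\Big(h\sum_t\bar f_u(c_t)-\int_0^T\bar f_u(c_s)ds\Big).$$

*The bias $B$.* By (5), $B=-\sqrt h\sum_tE_t\operatorname{Re}D_{t+h}$. Substituting $w=t+\theta h$ gives

$$E|B|\le\int_0^1e^{-(1-\theta)u^\beta/K}\big[u^\beta Q_1(\theta)+uQ_2(\theta)+Kh^{1/2-r/\beta}u^r\big]\,d\theta,\tag{7}$$

where

$$Q_1=\sqrt h\sum_tE\big|E_t[(c_w-c_t)\cos Y_w]\big|,\qquad Q_2=h^{3/2-1/\beta}\sum_tE\big|E_t[b_w\sin Y_w]\big| .$$

We claim that $Q_j\le K$ and, for fixed $u$, that $\int_0^1Q_j\,d\theta\to0$.

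- The bound $Q_1\le K$ follows from (2). For each $\theta$, the Lipschitz part of $c$ contributes $O(\sqrt h)$ to $Q_1$, and the martingale part contributes $o(1)$ by Lemma 2. Dominated convergence applies.
- If $b=0$, then $Q_2=0$ and this term is absent from (7).
- In Case 1 with a drift, $E|b_w-E_tb_w|\le K\sqrt h\le K\varepsilon$. Lemma 1(b) gives $Q_2\le Kh^{1/2-1/\beta}\varepsilon=Kh^{3/2-2/\beta}$, which tends to $0$ because $\beta>4/3$.
- In Case 2, $Q_2\le K$ because $b$ is bounded, and $\int_0^1Q_2\,d\theta\to0$ by Lemma 1(b) with $\eta=b$.

This proves the claim. Since $r<\beta/2$, (6) and (7) give $E|B|\le Kg(u)$ and $E|B|\to0$.

*The Riemann error $R$.* On the range of $c$, the function $\bar f_u$ and its first two derivatives are bounded by $Kg(u)$. Let $R_t=\int_t^{t+h}(\bar f_u(c_t)-\bar f_u(c_s))ds$. Taylor's formula and (2) give

$$|E_tR_t|\le Kg(u)h^2,\qquad ER_t^2\le Kg(u)^2h^3 .$$

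The variables $R_t-E_tR_t$ are orthogonal, so $E|\sum_tR_t|\le Kg(u)h$. The integral over the last incomplete grid interval obeys the same bound. Thus $E|R|\le Kg(u)\sqrt h$. ∎

To treat the two meshes together, put $\mathbf U_h=(U_{2h},U_h)^\top$ and

$$\Gamma_u(x,y)=\begin{pmatrix}\sqrt2\,f_u(2^{-1/\beta}(x+y))\\ f_u(x)+f_u(y)\end{pmatrix}.$$

Let $\Sigma_{u,u'}(c)$ be the cross-covariance matrix of $\Gamma_u$ and $\Gamma_{u'}$, both evaluated at $c^{1/\beta}(S,S')$.

**Lemma 4.** *The finite-dimensional distributions of $\mathbf U_h$ converge stably to those of a field $\mathbf U$. Conditionally on $\mathcal F$, this field is centred Gaussian with covariance $\frac12\int_0^T\Sigma_{u,u'}(c_s)\,ds$.*

*Proof.* Fix finitely many frequencies; the $O(\cdot)$ terms below may depend on them. We apply Theorem A, with mesh $2h$, to the vectors obtained by stacking

$$\zeta_t(u)=\sqrt h\,\big(\sqrt2\,\chi_t^{2h}(u),\ \chi_t^h(u)+\chi_{t+h}^h(u)\big)^\top,\qquad t\in\mathbb T_{2h}.$$

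These are martingale differences of size $O(\sqrt h)$, and their sum is $\mathbf U_h(u)+O(\sqrt h)$.

Each $\chi$ is conditionally orthogonal to the increments of $N$ outside its own grid interval. The second condition of Theorem A therefore follows from Lemma 2 with $\theta=1$, applied at meshes $2h$ and $h$.

For the first condition, apply Lemma 1(a) on $[t+h,t+2h]$, replace $c_{t+h}$ by $c_t$ using (2), and apply Lemma 1(a) on $[t,t+h]$. Negative frequencies are covered by conjugation. For fixed real $\lambda,\lambda'$ this gives

$$E_te^{i\lambda\xi_t+i\lambda'\xi_{t+h}}=e^{-c_t(|\lambda|^\beta+|\lambda'|^\beta)}+O(\varepsilon).\tag{8}$$

Lemma 1(a) also gives

$$h^{-1/2}\zeta_t(u)=\Gamma_u(\xi_t,\xi_{t+h})-\bar f_u(c_t)(\sqrt2,2)^\top+O(\varepsilon+|c_{t+h}-c_t|).$$

Here $\bar f_u(c)(\sqrt2,2)^\top$ is the mean of $\Gamma_u(c^{1/\beta}S,c^{1/\beta}S')$. The entries of $\Gamma_u$ and of $\Gamma_u\Gamma_{u'}^\top$ are finite linear combinations of the exponentials in (8). Hence

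$$E_t[\zeta_t(u)\zeta_t(u')^\top]=h\,\Sigma_{u,u'}(c_t)+O(h\varepsilon).$$

Since $c$ is càdlàg and $\Sigma_{u,u'}$ is continuous, the sum of these matrices over $t\le\tau-2h$ converges to $\frac12\int_0^\tau\Sigma_{u,u'}(c_s)ds$. ∎

## 5. Proof of the Theorem

For a function $z$ on $(0,\infty)$, define

$$(\Lambda z)(p)=\gamma_p\int_0^\infty z(u)\frac{du}{u^{1+p}},\qquad\gamma_p^{-1}=\int_0^\infty\frac{1-\cos u}{u^{1+p}}du .$$

By scaling, $\Lambda$ maps $u\mapsto f_u(x)$ to $p\mapsto|x|^p$. By Tonelli's theorem it maps $u\mapsto\bar f_u(c)$ to $p\mapsto m_pc^{p/\beta}$. Therefore

$$Z_h=\Lambda z_h .$$

Let $W(u)=\sup_{p\in I}\gamma_pu^{-1-p}$, and let $\|\cdot\|$ be the supremum norm on $I$. Whenever $\int|z|W<\infty$, the function $\Lambda z$ is continuous on $I$ and $\|\Lambda z\|\le\int|z|W$. Since $I\subset(0,r)$ is compact,

$$\int_0^\infty g(u)W(u)\,du<\infty .\tag{9}$$

Lemma 3 and dominated convergence give $E\|Z_h-\Lambda U_h\|\to0$, and likewise at mesh $2h$. It remains to find the limit of $\Lambda\mathbf U_h$.

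Set $\mathbf U_h(0)=\mathbf U(0)=0$. For $0\le u'\le u$ we have $|f_u-f_{u'}|^2\le2f_{u-u'}$. Orthogonality of martingale differences and Lemma 1(c) then yield

$$\|\mathbf U_h(u)-\mathbf U_h(u')\|_2\le Kg(u-u').\tag{10}$$

By Lemma 4 and Fatou's lemma, $\mathbf U$ also satisfies (10). In particular it has a measurable version, and $\Psi=\Lambda\mathbf U$ is a well-defined continuous process.

Now discretize the frequency. Put $u_n=\min(\lfloor nu\rfloor/n,\,n)$, $\mathbf U_h^n(u)=\mathbf U_h(u_n)$ and $\mathbf U^n(u)=\mathbf U(u_n)$. By (10), uniformly in $h$,

$$E\|\Lambda\mathbf U_h-\Lambda\mathbf U_h^n\|+E\|\Psi-\Lambda\mathbf U^n\|\le K\int_0^\infty g(u-u_n)W(u)\,du=:\delta_n .$$

Since $g(u-u_n)\le g(u)$, (9) and dominated convergence give $\delta_n\to0$.

For fixed $n$, $\Lambda\mathbf U_h^n$ is a linear combination of the vectors $\mathbf U_h(j/n)$, $1\le j\le n^2$, with fixed coefficients in $C(I,\mathbb R)$. By Lemma 4 it converges stably in $C(I,\mathbb R^2)$ to $\Lambda\mathbf U^n$. So for every $\mathcal F$-measurable $H$ with $|H|\le1$ and every bounded $1$-Lipschitz function $\Phi$ on $C(I,\mathbb R^2)$,

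$$\limsup_{h\to0}\big|E[H\Phi(\Lambda\mathbf U_h)]-E[H\Phi(\Psi)]\big|\le\delta_n .$$

Letting $n\to\infty$ proves stable convergence to $\Psi$.

Finally, $\Psi$ is conditionally centred Gaussian, being the limit of the $\Lambda\mathbf U^n$. The operator $\Lambda$ maps $u\mapsto\Gamma_u(c^{1/\beta}S,c^{1/\beta}S')$ to $p\mapsto c^{p/\beta}G_p$. Applying $\Lambda$ in both variables to the covariance in Lemma 4 therefore gives (1). Fubini's theorem applies by (9), because $\mathbf U(u)$ and $\Gamma_u(c^{1/\beta}S,c^{1/\beta}S')$ have $L^2$ norms at most $Kg(u)$. ∎

## 6. Recovering the original statements, and sharpness

**Theorems 3.3(b) and 3.4(b) of [9].** There $dX_t=\alpha_tdt+\sigma_{t-}d\tilde L_t$, with $\alpha$ and $\sigma$ regular. The Lévy process $\tilde L$ has triplet $(0,0,\nu)$ for a truncation function $\kappa$, and the residual density is $O(|x|^{-1-\beta'})$ at $0$, with $\beta'<\beta/2$.

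Take a positive $r\in(\beta',\beta/2)$ and put $\ell=\lim_{\delta\downarrow0}\int_{|x|>\delta}\kappa\,d\nu$. Then $L_t=\tilde L_t+\ell t$ has exponent $\psi$, and $b=\alpha-\ell\sigma$ is regular. Either $\beta>\sqrt2>4/3$, or we are in the symmetric driftless case 3.3(b)(ii), where $b=0$. So Case 1 applies.

**Theorems 3.3(a) and 3.4(a) of [9].** The jumps have activity $\beta'<1$. Absorbing the compensator of the small jumps into the drift gives Case 2 with any $r\in(\beta',1)$. Here $m_pc^{p/2}=|\sigma|^pE|\mathcal N(0,1)|^p$.

In all four statements, the vector considered in [9] is $(2^{p/\beta-1/2}Z_{2h}(p),Z_h(p))^\top$. Rescaling the first coordinate in (1) gives their covariance matrices. Three points of wording in [9] should be read as in its proofs:

- The exponent $2p$ in the printed covariance prefactors should be $p+q$, as in its Lemma 6.1.
- For random $\sigma$, the limit is Gaussian conditionally on $\mathcal F$, as in the same lemma.
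- The nonvanishing of $\sigma$ includes time $0$, as its localization of $1/\sigma$ requires.

**The threshold $4/3$ cannot be lowered.** Let $X_t=t+L_t$, where $\psi(v)=|v|^\beta$ and $1<\beta\le4/3$. The $\xi_t$ are independent copies of $S+h^{1-1/\beta}$. By Lyapunov's theorem, $Z_h(p)-EZ_h(p)$ is asymptotically centred normal for $p<\beta/2$. On the other hand, the formula $Z_h=\Lambda z_h$ gives

$$EZ_h(p)=\sqrt h\,\lfloor T/h\rfloor\,\gamma_p\int_0^\infty e^{-u^\beta}\big(1-\cos(uh^{1-1/\beta})\big)\frac{du}{u^{1+p}}+O(\sqrt h)\sim C\,h^{3/2-2/\beta},$$

with $C>0$. Thus there is a nonzero asymptotic bias at $\beta=4/3$, and $Z_h(p)$ diverges for $1<\beta<4/3$. The failure of the theorem in the presence of a drift, which [9, Remark 3.7] places at $\beta\le\sqrt2$, in fact begins at $\beta=4/3$.

## References

1. O. E. Barndorff-Nielsen, S. E. Graversen, J. Jacod, M. Podolskij and N. Shephard, A central limit theorem for realised power and bipower variations of continuous semimartingales. In *From Stochastic Calculus to Mathematical Finance*, Springer, 2006, 33–68.
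2. B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965), 299–303.
3. H. Cremers and D. Kadelka, On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. *Stochastic Process. Appl.* 21 (1986), 305–317.
4. J. Jacod, Asymptotic properties of realized power variations and related functionals of semimartingales. *Stochastic Process. Appl.* 118 (2008), 517–559.
5. J. Jacod and P. Protter, *Discretization of Processes*. Springer, 2012.
6. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
7. V. Todorov, Power variation from second order differences for pure jump semimartingales. *Stochastic Process. Appl.* 123 (2013), 2829–2850.
8. V. Todorov, Jump activity estimation for pure-jump semimartingales via self-normalized statistics. *Ann. Statist.* 43 (2015), 1831–1864. arXiv:1508.04216.
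9. V. Todorov and G. Tauchen, Limit theorems for power variations of pure-jump processes with application to activity estimation. *Ann. Appl. Probab.* 21 (2011), 546–588. arXiv:1104.1064.
10. V. Todorov and G. Tauchen, Realized Laplace transforms for pure-jump semimartingales. *Ann. Statist.* 40 (2012), 1233–1262. arXiv:1207.5615.
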